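# Sand stirred into forests: the exact steady state of colliding grains in a chaotic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the steady spatial distribution of $N$ grains that are dragged by an incompressible flow and collide, inelastically or not, within a finite range. The collisions are of Maxwell type, and the Stokes time $\tau$ tends to zero at a fixed, arbitrary ratio to the collision time $\tau_c$. In this limit the grains have an explicit invariant distribution, the determinant of the identity plus the Laplacian of their collision network. It is the same for every incompressible flow, and we prove that it is the steady state in the alternating sine flow with random phases. It describes clusters shaped as random trees and governed by one number, $B\propto(1+r)\tau/\tau_c$, where $r$ is the restitution coefficient. The structure factor and the particle-in-cell histogram follow explicitly, and large-scale density fluctuations exceed those of a Poisson gas by the factor $(1+B)^2$.

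---

Dust in a storm, ash in a plume and sediment in a river are all made of heavy grains that are carried by a fluid and also hit one another. How unevenly they spread determines how often they meet, and hence how quickly they react or coagulate.

For grains that do not collide much is known: inertia concentrates them on fractal sets [1]. López and Puglisi [2] added inelastic collisions to a model of chaotic advection. Their simulations showed that collisions produce clusters when $\tau\ll T$, with $T$ the time scale of the flow, and that they do so even if they are elastic. They attributed this to an effective compressibility like that caused by inertia, and measured it by the departure of the cell histogram $P(m)$ from a Poisson law. Later work gave an approximate continuum equation for the density [3] and a stability analysis of a related model of locally averaged advection [4]. Bec, Musacchio and Ray [5] studied the sticking of two elastic spheres by simulations and asymptotic arguments. The closest exact result we know is also for two bodies: the Batchelor–Green pair distribution of hydrodynamically interacting spheres, which is the same in all pure straining flows [6]. None of these works gives the steady state of many colliding grains.

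In this paper we find that state in the regime of small inertia, for every $N$ and every $\tau/\tau_c$, with no closure and no expansion in the density or the collision range. We derive the limiting dynamics, find its invariant distribution, prove convergence to it, and compute the clustering statistics.

We consider $N\ge2$ grains of unit mass in a periodic square of side $L$, with mean density $\rho=N/L^2$. Between collisions,

$$
d\mathbf x_i=\mathbf v_i\,dt+\sqrt{2\kappa}\,d\mathbf W_i,\qquad 
\tau\,\dot{\mathbf v}_i=\mathbf u(\mathbf x_i,t)-\mathbf v_i . \tag{1}
$$

The field $\mathbf u$ is divergence free, piecewise continuous in time, and smooth in space with bounds uniform in time. The $\mathbf W_i$ are independent Brownian motions. Ref. [2] has $\kappa=0$, and we need a small diffusivity $\kappa>0$ only in Theorem 3(b). A collision of $i$ and $j$, with $\mathbf g=\mathbf v_i-\mathbf v_j$, gives

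$$
\mathbf v_i'=\mathbf v_i-\tfrac{1+r}{2}(\mathbf g\cdot\hat{\mathbf n})\hat{\mathbf n},\qquad
\mathbf v_j'=\mathbf v_j+\tfrac{1+r}{2}(\mathbf g\cdot\hat{\mathbf n})\hat{\mathbf n},\qquad 0\le r\le1 . \tag{2}
$$

As in the Direct Simulation Monte Carlo scheme of [2], partners are chosen at random among neighbors. Each pair collides at rate $p(\mathbf x_i-\mathbf x_j)/(\rho\tau_c)$, where $p$ is any smooth, even probability density on the periodic square. The angle between $\hat{\mathbf n}$ and $\mathbf g$ is drawn from a fixed even law, whose mean squared cosine we call $\chi>0$. A uniform angle gives $\chi=1/2$ and the hard-disk law gives $\chi=2/3$.

One difference from [2] must be stressed. There the collision probability is proportional to $|\mathbf g|$. We replace this factor by a constant, absorbed in $\tau_c$. This is the usual Maxwell model of granular kinetic theory [7], and all our results refer to it.

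The relevant dimensionless numbers are

$$
B=\frac{\chi(1+r)}{2}\,\frac{\tau}{\tau_c},\qquad \mu=\frac{B}{1+B}. \tag{3}
$$

Write $X=(\mathbf x_i)$, $V=(\mathbf v_i)$ and $U=(\mathbf u(\mathbf x_i,t))$. Define the weights $c_{ij}$, their $N\times N$ Laplacian $\Lambda$ and a friction matrix $R$ by

$$
c_{ij}=\frac B\rho\,p(\mathbf x_i-\mathbf x_j),\qquad
(\Lambda V)_i=\sum_{j\ne i}c_{ij}(\mathbf v_i-\mathbf v_j),\qquad R=I+\Lambda . \tag{4}
$$

These matrices act on each Cartesian component separately. The matrix $R$ is symmetric, and $R\ge I$.

Our main example of a flow is the alternating sine flow. With $\mathbf x=(x,y)$, $A=2\pi L\alpha/T$ and $\alpha>0$, it is

$$
\mathbf u=\big(A\sin(2\pi y/L+\phi),\,0\big),\qquad\text{then}\qquad
\mathbf u=\big(0,\,-A\sin(2\pi x/L+\phi')\big), \tag{5}
$$

in the first and second halves of each period $T$. Ref. [2] takes $\phi=\phi'=0$. In the *random sine flow* [8] the phases are drawn anew in each period, uniformly and independently of everything else. Its mixing of noninteracting tracers was proved in [9].

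First we take the limit of small inertia at fixed $B$. The grains then follow the reduced dynamics

$$
dY=b(Y,t)\,dt+\sqrt{2\kappa}\,dW,\qquad b=R^{-1}U . \tag{6}
$$

**Theorem 1.** *Fix $N,L,T,p,r,\chi,B$ and a bound on $|V(0)|$. Let $Y(0)=X(0)$, and drive $X$ and $Y$ by the same flow and Brownian motions. For $\tau\le T$ and $\kappa\le L^2/T$,*

$$
\mathbb E\,|X(t)-Y(t)|^2\le C\tau\,e^{Ct}.
$$

*The constant $C$ is independent of $\tau$, $\kappa$ and $X(0)$. It depends on the flow only through bounds on $\mathbf u$ and $\nabla\mathbf u$.*

*Proof.* Collisions never increase $|V|$, so (1) gives

$$
|V(t)|\le e^{-t/\tau}|V(0)|+\sqrt N\,\|\mathbf u\|_\infty . \tag{7}
$$

The collision rate of a pair equals $2c_{ij}/[\chi(1+r)\tau]$, and the mean of $(\mathbf g\cdot\hat{\mathbf n})\hat{\mathbf n}$ is $\chi\mathbf g$. Therefore

$$
\tau\,dV=(U-RV)\,dt+\tau\,dM,
$$

where $M$ is the martingale of compensated jumps. A jump of $V$ has mean square $\chi(1+r)^2|\mathbf g|^2/2$. The predictable quadratic variation of $M$ thus grows at rate $(1+r)\,V\cdot\Lambda V/\tau\le C/\tau$.

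We multiply by $Q=R^{-1}(X)$ and integrate by parts, as is usual in small-mass limits [10]. Since $X$ is continuous and $V$ has finite variation, there is no covariation term. With positions lifted to the plane,

$$
X(t)=X(0)+\int_0^t b(X,s)\,ds+\sqrt{2\kappa}\,W(t)+\mathcal E(t),
$$

$$
\mathcal E(t)=-\tau\,[QV]_0^t+\tau\int_0^t(dQ)\,V+\tau\int_0^tQ\,dM .
$$

Here $dQ=(V\cdot\nabla Q+\kappa\nabla^2Q)\,dt+\sqrt{2\kappa}\,\nabla Q\cdot dW$, and $Q$ is smooth and periodic. By (7) and the Itô isometry, $\mathbb E|\mathcal E(t)|^2\le C[\tau^2(1+t)^2+\tau t]$. The field $b$ is Lipschitz in $X$, so Gronwall's inequality completes the proof. ∎

Although $U$ is incompressible, $b$ is not. For $N=2$ the origin of clustering is easy to see. The relative velocity is that of the fluid divided by $1+2c_{12}$, so a pair lingers within collision range. This factor is $\det R$, and the same determinant solves the problem for every $N$.

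A *rooted forest* $F$ is a graph on $\{1,\dots,N\}$ without cycles, with one marked vertex, the root, in each tree. An isolated vertex counts as a tree. Let $|F|$ be the number of edges, $j_F(i)$ the root of the tree containing $i$, and $w_F=\prod_{\{i,j\}\in F}c_{ij}$. The matrix-forest theorem [11] states that, for symmetric weights $c_{ij}\ge0$ and a positive diagonal matrix $D$,

$$
\det(D+\Lambda)=\sum_Fw_F\prod_{\text{roots }j}D_{jj},\qquad
(\det R)\,(R^{-1})_{ij}=\sum_{F:\,j_F(i)=j}w_F . \tag{8}
$$

The first identity is Kirchhoff's tree theorem for the graph with one extra vertex, joined to each $j$ with weight $D_{jj}$.

**Theorem 2.** *For every incompressible flow, the dynamics (6) with $\kappa=0$ preserves the probability density*

$$
\boxed{\;\mathcal P(X)=\frac{\det\big(I+\Lambda(X)\big)}{L^{2N}(1+B)^{N-1}}\;} \tag{9}
$$

*A sample of $\mathcal P$ is obtained as follows. Choose a rooted forest $F$ with probability $(B/N)^{|F|}/(1+B)^{N-1}$. Place its roots uniformly and independently. Displace every other grain from its parent by an independent vector with density $p$.*

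*Proof.* By (8),

$$
(\det R)\,b_i=\sum_Fw_F(X)\,\mathbf u(\mathbf x_{j_F(i)},t).
$$

In the term $F$, each tree is translated rigidly with the fluid velocity at its root. Let $\mathcal T_j$ be the tree with root $j$. The divergence of this term is

$$
\sum_i\nabla_i\cdot\big[w_F\,\mathbf u(\mathbf x_{j_F(i)},t)\big]
=\sum_{\text{roots }j}\Big[\mathbf u(\mathbf x_j,t)\cdot\sum_{i\in\mathcal T_j}\nabla_iw_F+w_F\,(\nabla\cdot\mathbf u)(\mathbf x_j,t)\Big].
$$

The inner sum vanishes because translating a whole tree does not change $w_F$. The last term vanishes by incompressibility. Hence

$$
\nabla_X\cdot(\mathcal P\,b)=0\quad\text{at all times}, \tag{10}
$$

which is the invariance.

Next, $w_F(X)$ equals $L^{2N}(B/N)^{|F|}$ times the density of the positions constructed from $F$ in the statement. Let $\mathbf 1=(1,\dots,1)^{\mathsf T}$. Applying (8) with all weights equal to $B/N$ gives

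$$
\sum_F(B/N)^{|F|}=\det\Big[(1+B)I-\tfrac BN\mathbf 1\mathbf 1^{\mathsf T}\Big]=(1+B)^{N-1}. \tag{11}
$$

This proves both the normalization and the sampling rule. ∎

The theorem covers the periodic flow and the cellular flow used in [2], and its proof works in any dimension. It offers a reason for the insensitivity to the flow reported there.

It also shows where the analogy with inertia fails. Equation (10) says that $\nabla_X\cdot b=-\frac{d}{dt}\ln\det R$ along trajectories, and $\ln\det R$ is bounded. Compression therefore does not accumulate. The Lyapunov exponents of (6) with $\kappa=0$ sum to zero, and a bounded $N$-grain density stays bounded forever. These clusters are not fractal.

Invariance alone does not make $\mathcal P$ the steady state, so we next prove convergence. Let $\langle f\rangle$ denote the average under $\mathcal P$.

**Theorem 3.** *Take the random sine flow with any $\alpha>0$, and any $N$. If $p$ is real analytic (a periodized Gaussian, for example), let $B>0$ be arbitrary. Otherwise let $B$ lie outside a certain countable set, which depends only on $N$, $L$ and $p$. Let $f(X)$ be continuous, and take $\tau\to0$ at fixed $B$.*

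*(a) Let $\kappa=0$, and let the initial positions have any density. Then the law of $Y(kT)$ converges to $\mathcal P$ in total variation as $k\to\infty$, and the time average of $f(Y(kT))$ converges almost surely to $\langle f\rangle$. For bounded initial velocities,*

$$
\lim_{k\to\infty}\ \lim_{\tau\to0}\ \mathbb E f(X(kT))=\langle f\rangle .
$$

*(b) With an arbitrarily weak diffusivity the long-time limit may be taken first. For any initial positions and velocities,*

$$
\lim_{\kappa\to0^+}\ \limsup_{\tau\to0}\ \limsup_{k\to\infty}\ \big|\mathbb E f(X(kT))-\langle f\rangle\big|=0 .
$$

*Proof.* **Step 1: each half period is integrable.** Let $\kappa=0$, and now write $x=(x_i)$ and $y=(y_i)$ for the two sets of coordinates. During a horizontal shear, $y$ is constant and $R\dot x=a$, with $a_i=A\sin(2\pi y_i/L+\phi)$. Define

$$
\psi_i(x)=x_i+\frac B\rho\sum_{j\ne i}\int_0^{x_i-x_j}p(s,y_i-y_j)\,ds .
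$$

Then $\partial\psi/\partial x=R\ge I$, so $\psi$ is a diffeomorphism of $\mathbb R^N$.

Let $\bar p(\eta)=L^{-1}\int_0^Lp(s,\eta)\,ds$. Let $\bar R(y)$ be the matrix (4) with weights $(B/\rho)\,\bar p(y_i-y_j)$. For each basis vector $e_l$ we have $\psi(x+Le_l)=\psi(x)+L\bar Re_l$. Hence $\theta=\bar R^{-1}\psi(x)$ defines a diffeomorphism of the $N$-torus. In these angles,

$$
\dot\theta=\bar R(y)^{-1}a,\qquad \mathcal P\,dx\,dy\propto\det\bar R(y)\,d\theta\,dy .
$$

The motion at fixed $y$ is thus a uniform translation.

Let $Hf$ be the value of $f$ after this half period, averaged over $\phi$. Expand $f=\sum_{\nu\in\mathbb Z^N}f_\nu(y)\,e^{2\pi i\nu\cdot\theta/L}$. The half period multiplies $f_\nu$ by $\exp[2\pi^2i\alpha\,\mathrm{Im}(e^{i\phi}z_\nu)]$, where

$$
z_\nu(y)=\sum_{j,l}\nu_j\,(\bar R^{-1})_{jl}\,e^{2\pi iy_l/L}.
$$

So $H$ multiplies $f_\nu$ by the Bessel function $J_0(2\pi^2\alpha|z_\nu(y)|)$. In particular $H$ is a self-adjoint contraction of $L^2(\mathcal P)$, whose norm we denote by $\|\cdot\|$. On the real line $-\frac12\le J_0\le1$, which gives $(1-J_0)^2\le3(1-J_0^2)$. Therefore

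$$
\|f-Hf\|^2\le3\big(\|f\|^2-\|Hf\|^2\big). \tag{12}
$$

The same holds for the operator $G$ of the vertical half period.

**Step 2: for $\nu\ne0$, $z_\nu(y)\ne0$ for almost every $y$.** At fixed $y$, $z_\nu$ is a rational function of $B$ whose numerator has degree at most $N-1$. At $B=0$ it equals $\sum_j\nu_je^{2\pi iy_j/L}$, which is nonzero for almost every $y$. Almost every $y$ thus belongs to at most $N-1$ of the sets $E_B=\{y:z_\nu(y)=0\}$. The measures of these sets have a finite sum, so only countably many are positive. We exclude those values of $B$, for all $\nu\neq0$ and both shear directions.

If $p$ is analytic, so is $z_\nu$, and it suffices to find one $y$ with $z_\nu(y)\neq0$. Since $\bar R\mathbf 1=\mathbf 1$, we have $z_\nu(0)=\sum_j\nu_j$. If this sum vanishes, choose $l$ with $\nu_l\ne0$, and set $y_l=L/2$ and all other $y_j=0$. The vector of exponentials is then $\mathbf 1-2e_l$. Moreover, $e_l-\mathbf 1/N$ is an eigenvector of $\bar R$ with eigenvalue $1+BL^2\bar p(L/2)$. Hence

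$$
z_\nu=-\frac{2\nu_l}{1+BL^2\bar p(L/2)}\ne0,
$$

and no value of $B$ has to be excluded.

The function $J_0$ equals $1$ only at the origin. It follows that $Hf=f$ forces $f$ to depend on $y$ alone. Likewise, $Gf=f$ forces it to depend on $x$ alone.

**Step 3: proof of (a).** We use a standard argument for products of contractions (cf. [12]). A full period acts on observables by $K=HG$. From (12) and its analogue for $G$,

$$
\|f-Kf\|^2\le2\|f-Gf\|^2+2\|Gf-HGf\|^2\le6\big(\|f\|^2-\|Kf\|^2\big). \tag{13}
$$

If $Kf=f$, the middle expression vanishes. Then $Gf=f=Hf$, and $f$ is constant. The same is true of the adjoint $K^*=GH$, so the range of $I-K$ is dense among functions of zero mean.

The sequence $\|K^kf\|$ is nonincreasing, so (13) applied to $K^kf$ gives $K^k(I-K)f\to0$. By density,

$$
\|K^kf-\langle f\rangle\|\to0\qquad\text{for every }f\in L^2(\mathcal P). \tag{14}
$$

The same holds for $K^*$, which evolves densities relative to $\mathcal P$. Since $K^*$ also contracts $L^1(\mathcal P)$, where $L^2(\mathcal P)$ is dense, we obtain convergence in total variation.

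The chain started from $\mathcal P$ is ergodic, because $K$ fixes only constants. Birkhoff's theorem gives the statement on time averages, which passes to any initial law with a density. The statement on $X$ follows from Theorem 1.

**Step 4: proof of (b).** Let $\kappa>0$, fix the phases, and write the density of $Y$ as $h\mathcal P$, with smooth initial data. By (10),

$$
\mathcal P\,(\partial_th+b\cdot\nabla h)=\kappa\nabla^2(\mathcal Ph).
$$

Multiply by $h$ and integrate. The advection term drops out, again by (10). For $\Gamma=\langle h^2\rangle$ we find

$$
\dot\Gamma=-2\kappa\langle|\nabla h|^2\rangle-2\kappa\langle h\,\nabla h\cdot\nabla\ln\mathcal P\rangle\le-\kappa\langle|\nabla h|^2\rangle+C\kappa\Gamma .
$$

The density $\mathcal P$ is bounded above and below, and $\langle h\rangle=1$. Nash's inequality [13] on the $2N$-torus therefore reads $\Gamma^{1+1/N}\le C(\langle|\nabla h|^2\rangle+\Gamma)$. Consequently, with constants $c_1,c_2>0$,

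$$
\frac{d}{dt}\Gamma^{-1/N}\ge\kappa\,\big(c_1-c_2\Gamma^{-1/N}\big).
$$

So $\Gamma\le C_0^2$ for $t\ge L^2/\kappa$, where $C_0$ does not depend on $\kappa$, the phases or the initial density.

Let $K_\kappa$ be the phase-averaged operator of (6) over one period, and let $k_0=\lceil L^2/(\kappa T)\rceil$. We apply the Cauchy–Schwarz inequality and approximate point masses by smooth densities. This gives $\|K_\kappa^{k_0}g\|_\infty\le C_0\|g\|$ for continuous $g$. For any $k_1$, then,

$$
\|K_\kappa^{k_0+k_1}f-\langle f\rangle\|_\infty\le\|K_\kappa^{k_1}f-K^{k_1}f\|_\infty+C_0\|K^{k_1}f-\langle f\rangle\| . \tag{15}
$$

Given $\varepsilon>0$, use (14) to choose $k_1$ so that the last term is below $\varepsilon$. At this fixed $k_1$, Gronwall's inequality for (6) and the uniform continuity of $f$ make the first term on the right smaller than $\varepsilon$ for all small $\kappa$.

Fix such a $\kappa$, and restart the grain system at time $(k-k_0-k_1)T$. For large $k$, (7) bounds its velocities independently of the initial data, and the future phases are independent of its state. Theorem 1 applies on the remaining interval, whose length depends on neither $k$ nor $\tau$. The resulting error tends to zero with $\tau$, uniformly in large $k$. With (15), the double upper limit in (b) is at most $2\varepsilon$. ∎

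We now quantify the clustering. The structure factor is $S(\mathbf q)=N^{-1}\langle|\sum_je^{i\mathbf q\cdot\mathbf x_j}|^2\rangle$, for nonzero wave vectors of the box. Let $P(m)$ be the probability that a square cell of side $\delta<L$ contains $m$ grains; this is the mean of the histogram used in [2]. Cell boundaries have zero measure, so Theorem 3 applies to $P(m)$ as well. Put $s=\delta^2/L^2$ and $\lambda=Ns$. Let $\hat p(\mathbf q)=\int e^{i\mathbf q\cdot\mathbf z}p\,d\mathbf z$, and define the collision range by $d=\int(|z_1|+|z_2|)\,p\,d\mathbf z$, integrating over the square centered at the origin.

**Theorem 4.** *Under $\mathcal P$ the following hold.*

*(i) The number of trees is one plus a binomial variable with $N-1$ trials and success probability $1-\mu$.*

*(ii) The structure factor is*

$$
S(\mathbf q)=\sum_{l=0}^{N-1}(l+1)\,[\mu\hat p(\mathbf q)]^l\prod_{j=1}^l\Big(1-\frac jN\Big). \tag{16}
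$$

*It differs by at most $3B(1+B)^3/N$ from*

$$
S_\infty(\mathbf q)=\left[\frac{1+B}{1+B\,(1-\hat p(\mathbf q))}\right]^2. \tag{17}
$$

*(iii) The histogram $P(m)$ is within total variation distance $2\mu\lambda d/\delta$ of*

$$
P_0(m)=\binom Nm\frac{s(1-s)\,\big(s+\frac{mB}N\big)^{m-1}\big(1-s+\frac{(N-m)B}N\big)^{N-m-1}}{(1+B)^{N-1}} . \tag{18}
$$

*As $N\to\infty$ at fixed $\lambda$ and $B$,*

$$
P_0(m)\to\frac{\lambda(1-\mu)\,[\lambda(1-\mu)+m\mu]^{m-1}}{m!}\;e^{-\lambda(1-\mu)-m\mu}. \tag{19}
$$

*Proof.* (i) By (11), the generating function of $|F|$ at the point $\zeta$ is $[(1+\zeta B)/(1+B)]^{N-1}$. So $|F|$ is binomial with parameters $N-1$ and $\mu$. The number of trees is $N-|F|$.

(ii) We first compute the probability that $F$ contains a given path with $l$ edges. Contract the path to one vertex of mass $l+1$, and give the other vertices mass $1$. Let $\sigma$ be the vector of these $N-l$ masses, whose sum is $N$, and let $D=\mathrm{diag}(\sigma)$. Two vertices $i,j$ of the contracted graph are joined by $\sigma_i\sigma_j$ parallel edges, and vertex $i$ offers $\sigma_i$ choices of root. By (8), the forests containing the path have total weight

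$$
\Big(\frac BN\Big)^l\det\Big[(1+B)D-\frac BN\sigma\sigma^{\mathsf T}\Big]=\Big(\frac BN\Big)^l(l+1)(1+B)^{N-l-1}.
$$

Dividing by (11), the probability is $(l+1)(\mu/N)^l$.

By symmetry, $S=1+(N-1)\langle e^{i\mathbf q\cdot(\mathbf x_1-\mathbf x_2)}\rangle$. Given $F$, this average is zero if grains 1 and 2 lie in different trees. It is $\hat p^{\,l}$ if they are joined by a path with $l$ edges. There are $(N-2)!/(N-l-1)!$ such paths, and a forest contains at most one. Summation gives (16).

Equation (17) is the sum $\sum_{l\ge0}(l+1)(\mu\hat p)^l$. The product in (16), which is zero for $l\ge N$, differs from $1$ by at most $l(l+1)/2N$. The error is therefore at most

$$
\frac3N\sum_{l\ge1}\binom{l+2}3\mu^l=\frac{3\mu}{N(1-\mu)^4}=\frac{3B(1+B)^3}N .
$$

(iii) Let $m_*$ be the number of grains whose root lies in the cell. By (8), the rooted forests on $m$ given vertices, with edge weight $B/N$ and root weight $s$, have total weight $s(s+mB/N)^{m-1}$. The same formula holds for the other $N-m$ vertices, with root weight $1-s$. Choosing the $m$ vertices and dividing by (11) shows that $m_*$ has the law (18).

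The true count equals $m_*$ unless some edge has exactly one end in the cell. Given $F$, the parent end of an edge is uniform and independent of the displacement $\mathbf z$. The cell and its translate by $\mathbf z$ have a symmetric difference of area at most $2\delta(|z_1|+|z_2|)$. Each edge thus straddles the boundary with probability at most $2\delta d/L^2$. The mean number of edges is $(N-1)\mu$, and a union bound gives the stated distance. Finally, (19) follows by putting $s=\lambda/N$ in (18) and taking the limit. ∎

The limiting formulas have appeared in other contexts. Equation (17) is the normalized spectrum of a spatial Hawkes process [14], a branching point process with mean offspring number $\mu$. Equation (19) is the generalized Poisson law of Consul and Jain [15]. What is new is that stirring and collisions produce them.

The law (19) has mean $\lambda$ and variance $\lambda(1+B)^2$, and a cell is empty with probability $e^{-\lambda/(1+B)}$. Its tail is proportional to $m^{-3/2}e^{-m(\mu-1-\ln\mu)}$, much heavier than that of a Poisson law. For an isotropic kernel, (17) gives a correlation length of order $d\sqrt B$ at large $B$. The size of the clusters is thus set by the collision range, which should be kept in mind when interpreting Monte Carlo simulations.

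The limiting cases complete the picture. For $\tau\ll\tau_c$ we have $B\to0$ and recover the Poisson gas seen in [2]. For every $B>0$ the grains cluster, also when $r=1$. Restitution enters only through $1+r$, so the cause is the exchange of momentum, and no loss of energy in collisions is needed. Equations (17) and (19) are analytic in $B$, which makes the onset near $\tau_c\sim\tau$ a crossover and not a sharp transition. All the grains belong to one tree with probability $\mu^{N-1}$, which is appreciable only when $B$ is of order $N$ or larger.

Some questions remain open. Our limit implies that $\tau_c$ is much shorter than the Lyapunov time of the flow. It does not describe the inertial regime $\tau>T$ of [2], nor the loss of clusters found there for strong chaos or very frequent elastic collisions. The runs in Fig. 1(a–c) of [2] have $\tau\max|\nabla\mathbf u|\approx4$ and a speed-dependent collision rate, so we claim no quantitative fit to them. For the strictly periodic sine flow we have proved invariance but not convergence. At $\kappa=0$ we have not exchanged the limits $\tau\to0$ and $t\to\infty$.

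In summary, we have solved the steady state of collision-induced clustering at small inertia for Maxwell collisions. The grains are distributed as a random rooted forest, with the density (9). Stirring brings the system to this state, but the state itself contains no parameter of the flow: its clustering is fixed by $B$ and the collision kernel.
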